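# Two-sided bounds on the $1/m_Q^2$ correction to $\Lambda_b\to\Lambda_c\ell\bar\nu_\ell$ at zero recoil

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(1/m_Q^2)$ correction $-\delta$ to the zero-recoil axial form factor of $\Lambda_b\to\Lambda_c\ell\bar\nu_\ell$ has a known lower bound that depends on the slope $A'(1)$ of a subleading Isgur-Wise (IW) function. Using the commutators of the boost generators with the momentum of the light cloud, we obtain two new sum rules for the kinetic perturbation. They add a positive term to the known bound whenever $A'(1)$ lies outside an explicit window, and they give a bound in which $A'(1)$ is replaced by leading-order quantities. Positivity of the excitation energy in every frame then gives an upper bound on $-\delta$. The lower and upper bounds coincide when the kinetic energy takes its minimal value, and there $A(w)$ and $\delta$ are found in closed form. As in the earlier work, hard gluon corrections are neglected.

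## 1. Introduction

Near zero recoil, the rate of $\Lambda_b\to\Lambda_c\ell\bar\nu_\ell$ is governed by the axial form factor $G_1(1)=1+\delta$, where $\delta$ is of order $1/m_Q^2$. Write the leading IW function as $\xi(w)=1-\rho^2(w-1)+\frac12\sigma^2(w-1)^2+\dots$, let $\mu_\pi^2=-\lambda$ be the mean kinetic energy parameter, and put

$$
\epsilon_Q=\frac1{2m_Q},\qquad a_-=(\epsilon_c-\epsilon_b)^2,\qquad a_+=a_-+\tfrac83\epsilon_c\epsilon_b .\tag{1}
$$

The zero-recoil sum rule [3, 4] gives $-\delta\ge\frac12a_+\mu_\pi^2$. Jugeau [1] and Jugeau, Jia and Oliver [2] kept part of the inelastic contribution and obtained

$$
-\delta\ \ge\ \frac{a_+}2\mu_\pi^2+\frac{a_-}2\,\frac{\alpha^2}{V},\tag{2}
$$

$$
\alpha\equiv-3A'(1),\qquad V\equiv15\Big[\sigma^2-\tfrac35\big(\rho^2+(\rho^2)^2\big)\Big].\tag{3}
$$

Here $A(w)$ is the subleading IW function generated by the kinetic operator, and $V\ge0$ is the curvature bound of [5].

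The bound (2) has two limitations. It is one-sided. Also, $A(w)$ enters the form factors at first order only through $\xi+(\epsilon_b+\epsilon_c)A$ [6], so this decay does not determine it separately. Without $A'(1)$, the second term is lost.

For mesons, the inelastic contribution has been estimated [7] using Uraltsev's BPS expansion [8]. Mannel and van Dyk [9] noted that this expansion cannot be used for baryons and left the baryonic estimate open. The latest lattice form factors are consistent with no inelastic contribution within their uncertainties [10]. We know of no improvement of (2), and of no model-independent upper bound on $-\delta$.

This paper gives a stronger lower bound, Eq. (22), a lower bound free of $A'(1)$, Eq. (24), and an upper bound, Eq. (29). The method combines the Lorentz representation on the light cloud [11] with the four-vector character of its energy, which Chow and Pirjol used to derive forward sum rules [12].

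Section 2 sets up the formalism. Section 3 derives the new sum rules, and Section 4 relates $\delta$ to two norms. The bounds are proved in Section 5. Section 6 treats the relation between $A(w)$ and $\xi(w)$, and Section 7 gives a solvable example.

## 2. The IW functions and the momentum of the light cloud

We work in the approximation of [1, 2, 11]. Hard gluon corrections are neglected and the sums over intermediate states are assumed to converge. In particular, the vectors written below exist, and operators can be moved across their scalar products.

The isoscalar states $|n,v\rangle$ of the light cloud, with masses $\bar\Lambda_n$, form a Hilbert space carrying a unitary representation of the Lorentz group [11]. The ground state $|0\rangle$ is nondegenerate, with $j^P=0^+$ and mass $\bar\Lambda>0$. Its boosts are $|v\rangle=U(v)|0\rangle$, where $U(v)=e^{\vec\vartheta\cdot\vec N}$, $\vec\vartheta$ is the rapidity and the generators $N_j$ are anti-Hermitian. Then $\xi(v\cdot v')=\langle v'|v\rangle$.

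The momentum $P^\mu$ of the cloud is defined by the dimension-four currents of the static field $Q_v$. Between the corresponding baryon states,

$$
\langle\bar Q_{v'}\Gamma\, iD^\mu Q_v\rangle=\bar u'\Gamma u\ \langle m,v'|\,\bar\Lambda_nv^\mu-P^\mu\,|n,v\rangle .\tag{4}
$$

Translation invariance gives $\langle i\partial^\mu(\bar Q_{v'}\Gamma Q_v)\rangle=(\bar\Lambda_nv-\bar\Lambda_mv')^\mu\langle\bar Q_{v'}\Gamma Q_v\rangle$, which says that $P^\mu$ is Hermitian. The equation of motion gives $v\cdot P|n,v\rangle=\bar\Lambda_n|n,v\rangle$. Thus $H=P^0$ is the rest-frame Hamiltonian. On inserting intermediate states, products of covariant derivatives become products of $P$'s, as in [3, 12].

Since $P^\mu$ is a four-vector,

$$
[H,N_j]=P_j,\qquad [P_i,N_j]=\delta_{ij}H,\qquad [R_{ij},O_k]=\delta_{jk}O_i-\delta_{ik}O_j ,\tag{5}
$$

where $O=P$ or $N$, and $R_{ij}=[N_i,N_j]$ generates rotations. The commutators $[P^\mu,P^\nu]$ are gluon fields, and nothing is assumed about them.

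Put $h=H-\bar\Lambda\ge0$ and $L=\vec N^2$. The inverse $h^{-1}$ is defined to vanish on $|0\rangle$. We use the vectors

$$
d_j=N_j|0\rangle,\qquad p_j=P_j|0\rangle=h\,d_j,\qquad y=(L+3\rho^2)|0\rangle,\qquad e_j=N_jy .\tag{6}
$$

Scalar products of triplets include the sum over $j$. On boosted states, $L$ acts as the Laplacian of the velocity hyperboloid:

$$
U(v)L|0\rangle=\nabla^2|v\rangle,\qquad \nabla^2f(w)=(w^2-1)f''+3wf' .\tag{7}
$$

Hence $\langle L\rangle=-3\rho^2$ and $\langle L^2\rangle=15\sigma^2-9\rho^2$. It follows that $y\perp|0\rangle$ and $\|y\|^2=V$. The components of $y$ on the radial excitations are $3\xi^{(n)\prime}(1)$.

The triplets $d,p,e$ have $j^P=1^-$. The IW functions of the $1^-$ states are defined by $\langle n,j|v\rangle=\tau^{(n)}(w)v_j$. The moments $M_k=\langle d|h^k|d\rangle=3\sum_n(\Delta E^{(n)})^k[\tau^{(n)}(1)]^2$ obey the known sum rules [12, 13]

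$$
M_0=3\rho^2,\qquad M_1=\tfrac32\bar\Lambda,\qquad M_2=\mu_\pi^2,\qquad M_3=\rho_D^3 ,\tag{8}
$$

where $\rho_D^3$ is the Darwin matrix element.

One more leading-order sum is needed. Since $\nabla^2(v_jf)=v_j[(w^2-1)f''+5wf'+3f]$, differentiating (7) at $\vec v=0$ gives

$$
T\equiv\langle e|h|p\rangle=3\sum_n(\Delta E^{(n)})^2\,\tau^{(n)}(1)\Big[5\tau^{(n)\prime}(1)+3(1+\rho^2)\tau^{(n)}(1)\Big].\tag{9}
$$

This involves only the masses and the leading IW functions of the P-wave baryons.

## 3. Sum rules for the kinetic perturbation

We first evaluate two energy-weighted norms by the double-commutator method familiar from nuclear monopole sum rules [14]. From (5), $[H,L]=2\vec N\cdot\vec P+3H$ and $[P_j,L]=HN_j+N_jH$. The first relation gives

$$
\vec N\cdot\vec p=\tfrac12\big(hy-3\bar\Lambda|0\rangle\big),\qquad \vec P\cdot\vec d=\tfrac12\big(hy+3\bar\Lambda|0\rangle\big).\tag{10}
$$

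Let $s$ be a rotation-invariant vector. We have $[N_j,L]=2N_iR_{ji}+2N_j$ and $R_{ji}P_js=-2P_is$, so $[N_j,L]P_js=-2\vec N\cdot\vec P\,s$. Also $N_j[P_j,L]=\vec N\cdot\vec P+2LH$. Adding these, $[\vec N\cdot\vec P,L]s=(2LH-\vec N\cdot\vec P)s$. Therefore, on such vectors,

$$
[[H,L],L]=2(HL+LH)+3H .\tag{11}
$$

The ground-state expectation value of (11) is

$$
S\equiv\langle y|h|y\rangle=6\bar\Lambda\big(\rho^2-\tfrac14\big).\tag{12}
$$

Thus either $S>0$ and $V>0$, or $\rho^2=\frac14$ and $y=0$. We exclude this borderline case, in which $V=\alpha=0$.

The matrix element of (11) between $\langle y|$ and $|0\rangle$ gives $\mathrm{Re}\langle y|h(L+3\rho^2)|y\rangle=-2S-4\bar\Lambda V$. The identity $[[h,N_j],N_j]=3H$ can be written as $-N_jhN_j=\frac32H-\frac12(hL+Lh)$. Together they yield

$$
F\equiv\langle e|h|e\rangle=\tfrac{11}2\bar\Lambda V+\big(\tfrac72+3\rho^2\big)S .\tag{13}
$$

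From (6) and (10) we also have

$$
\langle e|d\rangle=-V,\qquad \langle e|p\rangle=-S/2 .\tag{14}
$$

Now consider the $1/m_Q$ Hamiltonian. It is $\epsilon_Q(\vec P^2+i\vec\Sigma\cdot\vec P\times\vec P)$, where $\vec\Sigma$ are the Pauli matrices of the heavy quark. Its kinetic part corresponds to the Lagrangian operator $\mathcal O_{kin}=-\vec P^2$. The spectral representation of $A(w)$ in [1] then reads

$$
A(w)=-\langle v|\phi\rangle,\qquad \phi\equiv h^{-1}\vec P^2|0\rangle,\qquad\text{so that}\qquad \alpha=\langle y|\phi\rangle .\tag{15}
$$

The bound (2) is the Schwarz inequality for $y$ and $\phi$. To go further we study the next energy moment,

$$
Y\equiv\langle hy|\phi\rangle=\langle y|\vec P\cdot\vec p\rangle=-3\sum_{n\ne0}\xi^{(n)\prime}(1)\,\langle n|\mathcal O_{kin}|0\rangle ,
$$

which can be computed in two ways. Put $Z=\|hy\|^2$ and $\vec W=\vec N\times\vec p$.

First, insert $P_j=hN_j-N_jh$ in $\langle y|P_jp_j\rangle$ and use (10). This gives

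$$
Y=\tfrac12Z+T .\tag{16}
$$

Second, take the scalar product of $P_jL|0\rangle=Lp_j+p_j+2\bar\Lambda d_j$ with $p_j$:

$$
Y=3\bar\Lambda^2+(1+3\rho^2)\mu_\pi^2-\sum_{i,j}\|N_ip_j\|^2 .
$$

Commuting the two $N$'s and using $R_{ij}p_i=-2p_j$, we find $\sum_{i,j}\langle N_ip_j|N_jp_i\rangle=\|\vec N\cdot\vec p\|^2+2\mu_\pi^2$. Consequently

$$
\sum_{i,j}\|N_ip_j\|^2=\|W\|^2+\|\vec N\cdot\vec p\|^2+2\mu_\pi^2 .
$$

By (10), $\|\vec N\cdot\vec p\|^2=\frac14(Z+9\bar\Lambda^2)$. We arrive at

$$
Y=C-\tfrac14Z-\|W\|^2,\qquad C\equiv\tfrac34\bar\Lambda^2+(3\rho^2-1)\mu_\pi^2 .\tag{17}
$$

Equations (16) and (17) are the new sum rules. They are useful because the unknown $Z$ enters them with opposite signs.

## 4. The correction $\delta$ in terms of two norms

For one spatial component of the axial current, the zero-recoil sum rule [3, 4] is

$$
|G_1(1)|^2+w_{\rm inel}=1-a_+\mu_\pi^2 ,
$$

where $w_{\rm inel}$ is the total probability of transitions to excited states.

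Put $\vec\chi=h^{-1}\vec P\times\vec p$, a $1^+$ triplet. To first order, the ground state at finite mass is $|0\rangle-\epsilon_Q(\phi+i\vec\Sigma\cdot\vec\chi)$. The current $\Sigma_k$ therefore produces the excited component

$$
(\epsilon_c-\epsilon_b)\Sigma_k\,\phi+i\big(\epsilon_c\Sigma_l\Sigma_k-\epsilon_b\Sigma_k\Sigma_l\big)\chi_l .
$$

The term $l=k$ has weight $(\epsilon_c-\epsilon_b)^2$, and the two other terms have weight $(\epsilon_c+\epsilon_b)^2$. The average of these three weights is $a_+$. Hence, in agreement with [2, 15],

$$
-\delta=\frac{a_+}2\big(\mu_\pi^2+\|\chi\|^2\big)+\frac{a_-}2\|\phi\|^2 .\tag{18}
$$

## 5. Bounds on the correction $\delta$

### 5.1 Lower bound

Let $T_-$ be $T$ itself or any lower bound on it, such as the one from (25) below. Define

$$
\alpha_-=\frac S2+\frac{VT_-}S,\qquad \alpha_+=\frac{VC}S-\frac S4,\qquad \Omega=\frac SV(\alpha_+-\alpha_-),\tag{19}
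$$

and put $\gamma_-=\frac SV(\alpha_--\alpha)$ and $\gamma_+=\frac SV(\alpha-\alpha_+)$.

The vector $t=hy-(S/V)y$ is orthogonal to $y$. Write $z=\|t\|^2=Z-S^2/V$ and $q=\langle t|\phi\rangle=Y-\alpha S/V$. The sum rules (16) and (17) become

$$
q\ge\gamma_-+\tfrac12z,\qquad q=-\gamma_+-\tfrac14z-\|W\|^2 .\tag{20}
$$

Since $\gamma_-+\gamma_+=-\Omega$, they imply

$$
\tfrac34z+\|W\|^2\le\Omega .\tag{21}
$$

In particular $\alpha_-\le\alpha_+$.

Suppose that $\alpha$ lies outside $[\alpha_-,\alpha_+]$. Then (20) gives $q\neq0$, so $z>0$ and $\Omega>0$. Bessel's inequality gives $\|\phi\|^2\ge\alpha^2/V+q^2/z$. By (20),

$$
\frac{q^2}z\ge2\gamma_-+\frac{(\gamma_--z/2)^2}z\quad\text{if }\gamma_->0,\qquad
\frac{q^2}z\ge\gamma_++\frac{(\gamma_+-z/4)^2}z\quad\text{if }\gamma_+>0 .
$$

Using $z\le\frac43\Omega$ in the last terms, and $\|\chi\|^2\ge0$ in (18), we obtain

$$
\boxed{\ -\delta\ \ge\ \frac{a_+}2\mu_\pi^2+\frac{a_-}2\Big(\frac{\alpha^2}V+\mathcal R\Big)\ }\tag{22}
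$$

with

$$
\mathcal R=\begin{cases}
2\gamma_-+\dfrac3{4\Omega}\big(\gamma_--\tfrac23\Omega\big)_+^2, & \alpha<\alpha_-,\\[2mm]
0, & \alpha_-\le\alpha\le\alpha_+,\\[1mm]
\gamma_++\dfrac3{4\Omega}\big(\gamma_+-\tfrac13\Omega\big)_+^2, & \alpha>\alpha_+,
\end{cases}\tag{23}
$$

where $x_+=\max(x,0)$. The bound (22) is never weaker than (2), and it is strictly stronger for every $A'(1)$ outside the window.

We can now eliminate $A'(1)$. Set

$$
\alpha_*=\begin{cases}\min(\alpha_-,S), & \alpha_->0,\\ \max(\alpha_+,-S/2), & \alpha_+<0,\\ 0, & \text{otherwise.}\end{cases}
$$

In the first case, either $\alpha\ge\alpha_*>0$, or

$$
\alpha^2+V\mathcal R\ge\alpha^2+2S(\alpha_*-\alpha)=\alpha_*^2+(\alpha_*-\alpha)(2S-\alpha_*-\alpha)\ge\alpha_*^2 .
$$

In the second case, either $\alpha\le\alpha_*<0$, or

$$
\alpha^2+V\mathcal R\ge\alpha^2+S(\alpha-\alpha_*)=\alpha_*^2+(\alpha-\alpha_*)(S+\alpha+\alpha_*)\ge\alpha_*^2 .
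$$

Thus, whatever the value of $A'(1)$,

$$
\boxed{\ -\delta\ \ge\ \frac{a_+}2\mu_\pi^2+\frac{a_-}2\,\frac{\alpha_*^2}V\ }\tag{24}
$$

This has the form of (2), with the subleading slope replaced by a function of $\bar\Lambda,\mu_\pi^2,\rho^2,\sigma^2$ and $T_-$.

If the P-wave sum (9) is not known, it can be bounded using $\rho_D^3$. Let $\Delta_P$ be any lower bound on the $1^-$ excitation energies with $0\le\Delta_P<\bar\Lambda/2\rho^2$. The operator $g=h-\Delta_P$ is non-negative on $1^-$ states. Put $m_k=M_{k+1}-\Delta_PM_k$ and $\beta=\Delta_PV-S/2$. By (8), (13) and (14),

$$
\langle d|g|d\rangle=m_0,\quad \langle d|g|p\rangle=m_1,\quad\langle p|g|p\rangle=m_2,\quad \langle e|g|d\rangle=\beta,\quad \langle e|g|p\rangle=T+\tfrac12\Delta_PS .
$$

Also $\langle e|g|e\rangle\le F-\Delta_PV^2/3\rho^2$, because $\|e\|^2\ge|\langle e|d\rangle|^2/\|d\|^2$. Remove from $e$ and $p$ their components along $d$ in the metric $g$. The Schwarz inequality then gives

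$$
\Big|\,T+\frac{\Delta_PS}2-\frac{m_1\beta}{m_0}\Big|\le\sqrt{\Big(m_2-\frac{m_1^2}{m_0}\Big)\Big(F-\frac{\Delta_PV^2}{3\rho^2}-\frac{\beta^2}{m_0}\Big)} .\tag{25}
$$

The choice $\Delta_P=0$ requires no information on the spectrum.

### 5.2 Upper bound

The ground state is the lightest state in every frame, so $v\cdot P-\bar\Lambda\ge0$ for all $v$. Take $\vec v$ along axis $j$, and put $\theta=\tanh(\vartheta/2)$ and $\tilde h=h+2\bar\Lambda$. Dividing by $\cosh^2(\vartheta/2)$ gives

$$
h+\theta^2\tilde h-2\theta P_j\ge0,\qquad|\theta|<1 .
$$

This holds for all real $\theta$. Indeed, for $|\theta|>1$ the operator equals $\theta^2$ times the same operator at $1/\theta$, plus $2\bar\Lambda(\theta^2-1)$.

Let $s$ and $s'$ have opposite parities, and write $h_s=\langle s|h|s\rangle$, and similarly for $\tilde h$. The Schwarz inequality for the non-negative operator above gives

$$
4\theta^2|\langle s|P_j|s'\rangle|^2\le(h_s+\theta^2\tilde h_s)(h_{s'}+\theta^2\tilde h_{s'}) .
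$$

Optimizing over $\theta$,

$$
2|\langle s|P_j|s'\rangle|\le\sqrt{h_s\tilde h_{s'}}+\sqrt{\tilde h_sh_{s'}} .\tag{26}
$$

For any $\kappa\ge0$, let $\vec r=\vec p-\kappa\vec d$ and define

$$
\begin{aligned}
\nu&=\|r\|^2=\mu_\pi^2-3\kappa\bar\Lambda+3\kappa^2\rho^2,\qquad
\eta=\langle r|h|r\rangle=\rho_D^3-2\kappa\mu_\pi^2+\tfrac32\kappa^2\bar\Lambda,\\
\mathcal E(\Delta)&=\frac1{\sqrt\Delta}\Big[\sqrt{\eta+2\bar\Lambda\nu}+\sqrt{(1+2\bar\Lambda/\Delta)\,\eta}\Big].
\end{aligned}\tag{27}
$$

Let $\Delta_0>0$ and $\Delta_1>0$ be lower bounds on the excitation energies in the $0^+$ and $1^+$ channels, continuum included. By (10) and $\vec P\times\vec d=-\vec W$,

$$
\phi=\tfrac\kappa2y+h^{-1}\vec P\cdot\vec r,\qquad \vec\chi=-\kappa h^{-1}\vec W+h^{-1}\vec P\times\vec r .
$$

Let $s$ be the part of $h^{-1}\vec P\cdot\vec r$ below an arbitrary energy cutoff, so that $h_s=\sum_j\langle s|P_j|r_j\rangle$. Each $r_j$ carries one third of $\nu$ and of $\eta$. Moreover $\tilde h_s\le(1+2\bar\Lambda/\Delta_0)h_s$. Applying (26) to the three terms gives

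$$
h_s\le\tfrac{\sqrt3}2\sqrt{h_s\Delta_0}\ \mathcal E(\Delta_0).
$$

Since $\|s\|^2\le h_s/\Delta_0$, we get $\|s\|\le\frac{\sqrt3}2\mathcal E(\Delta_0)$, uniformly in the cutoff.

For the triplet $\vec s$ obtained in the same way from $h^{-1}\vec P\times\vec r$, we have $h_s=\epsilon_{kij}\langle s_k|P_i|r_j\rangle$. There are six terms, each at most $\frac16\sqrt{h_s\Delta_1}\,\mathcal E(\Delta_1)$ by (26). Hence $\|s\|\le\mathcal E(\Delta_1)$.

Removing the cutoff, and using $\|W\|^2\le\Omega$ from (21),

$$
\big\|\phi-\tfrac\kappa2y\big\|\le\tfrac{\sqrt3}2\mathcal E(\Delta_0),\qquad \|\chi\|\le\frac{\kappa\sqrt\Omega}{\Delta_1}+\mathcal E(\Delta_1).\tag{28}
$$

Inserting these in (18), we find for every $\kappa\ge0$

$$
\boxed{\ -\delta\ \le\ \frac{a_+}2\bigg[\mu_\pi^2+\Big(\frac{\kappa\sqrt\Omega}{\Delta_1}+\mathcal E(\Delta_1)\Big)^2\bigg]+\frac{a_-}8\Big(\kappa\sqrt V+\sqrt3\,\mathcal E(\Delta_0)\Big)^2\ }\tag{29}
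$$

Equations (22), (24) and (29) are the main results. With (25), the last two confine $\delta$ to an interval determined by $\bar\Lambda,\mu_\pi^2,\rho_D^3,\rho^2,\sigma^2$ and the gaps. No non-local matrix element is needed as input.

## 6. Relation between $A(w)$ and the leading IW function

In [1], $A'(1)$ was argued to vanish as $V\to0$, so that (2) would stay finite. The present bounds say more. If $V\to0$ at fixed $\bar\Lambda$, $\mu_\pi^2$ and $\rho^2>\frac14$, then $\alpha_+\to-S/4$, and (24) diverges even for $A'(1)=0$. This limit is in fact excluded at bounded $T$, since (21) implies $V(C-T)\ge\frac34S^2$.

The whole function $A(w)$ is also constrained. The component of $|v\rangle$ orthogonal to $|0\rangle$ has norm $\sqrt{1-\xi^2}$. Therefore (7), (15) and (28) give, at every recoil,

$$
\Big|A(w)+\frac\kappa2\big(\nabla^2+3\rho^2\big)\xi(w)\Big|\le\frac{\sqrt3}2\,\mathcal E(\Delta_0)\sqrt{1-\xi(w)^2}.\tag{30}
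$$

The inequality $M_1^2\le M_0M_2$ gives the familiar bound $\mu_\pi^2\ge3\bar\Lambda^2/4\rho^2$ [16]. Suppose that it is saturated. Then

$$
\vec p=\omega\vec d,\qquad\omega=\bar\Lambda/2\rho^2 ,
$$

so a single P-wave level saturates the sum rules (8). This condition plays for baryons the role that the BPS condition [8] plays for mesons, where it is known to fix the leading IW function [17].

In this limit (10) gives $hy=2\omega y$. Hence $V=S/2\omega=6\rho^2(\rho^2-\frac14)$ and $\phi=\frac\omega2y$. Also $\vec W=\omega\vec N\times\vec N|0\rangle=0$, so $\vec\chi=0$.

For a boost along the third axis,

$$
h|v\rangle=\bar\Lambda(w-1)|v\rangle+\sinh\vartheta\;U(v)p_3,\qquad U(v)p_3=\omega\,\partial_\vartheta|v\rangle .
$$

The condition $\langle0|h|v\rangle=0$ thus reads $\bar\Lambda\xi+\omega(w+1)\xi'=0$. Solving it and using (15) and (18), we obtain

$$
\xi(w)=\Big(\frac2{w+1}\Big)^{2\rho^2},\qquad A(w)=-\bar\Lambda\big(\rho^2-\tfrac14\big)\frac{w-1}{w+1}\,\xi(w),\tag{31}
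$$

$$
-\delta=\frac{3\bar\Lambda^2}{8\rho^2}\Big[a_++\frac{a_-}2\big(\rho^2-\tfrac14\big)\Big].\tag{32}
$$

Here $T=-\omega^2V$ and $C=2\omega^2V$. With $T_-=T$, the window shrinks to the point $\alpha_\pm=\omega V/2$, and $\Omega=0$. With $\kappa=\omega$, we also have $\nu=\eta=0$. So (22), (24) and (29) are all equalities.

This limit is realized for every $\rho^2>\frac14$. The algebra $so(3,2)$ has scalar positive-energy unitary representations of lowest weight $\ell\ge\frac12$ [18]. Take $P^\mu$ to be $\omega$ times the four generators outside the Lorentz algebra. Then (5) holds, together with $[H,P_j]=\omega^2N_j$. It follows that $h(p-\omega d)=-\omega(p-\omega d)$, which forces $p=\omega d$ because $h\ge0$. This gives $\bar\Lambda=\ell\omega$ and $\rho^2=\ell/2$. The bounds are therefore attained within the assumptions of Section 2.

## 7. A solvable example and the range of the results

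To move away from the limit (31), take the tensor product of two such representations, with parameters $(\ell_i,\omega_i)$, and add their generators. Then

$$
\xi=\Big(\frac2{w+1}\Big)^{\ell_1+\ell_2},\qquad M_k=\tfrac32\sum_i\ell_i\omega_i^k,\qquad\vec\chi=0,
$$

$$
y=y_1+y_2+2\,\vec d_1\!\cdot\!\vec d_2,\qquad \phi=\frac{\omega_1}2y_1+\frac{\omega_2}2y_2+\frac{2\omega_1\omega_2}{\omega_1+\omega_2}\,\vec d_1\!\cdot\!\vec d_2 .
$$

The three terms are orthogonal, with $\|y_i\|^2=\frac32\ell_i(\ell_i-\frac12)$ and $\|\vec d_1\cdot\vec d_2\|^2=\frac34\ell_1\ell_2$.

In units of GeV, choose $(\ell_1,\omega_1)=(\frac52,0.30)$ and $(\ell_2,\omega_2)=(\frac12,0.45)$. This gives $\rho^2=1.5$, $\sigma^2=3$, $\bar\Lambda=0.975$, $\mu_\pi^2=0.489$ and $\rho_D^3=0.170$. The last two values are close to those adopted for the $\Lambda_b$ in [9]. The gaps are $\Delta_P=0.30$, $\Delta_0=0.60$ and $\Delta_1=0.75$.

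The right side of (25) vanishes, so $T=-1.223$. Also $V=11.25$, $S=7.3125$ and $C=2.426$. Direct evaluation gives $Y=1.181$, $Z=4.809$ and $\|W\|^2=0.042$, in agreement with both (16) and (17).

The window is $[\alpha_-,\alpha_+]=[1.774,\,1.904]$. With no information on $A'(1)$, we get $\|\phi\|^2\ge0.279$, which is 96% of the exact value $0.290$. For $m_b=4.62$, $m_c=1.20$ and $\kappa=\frac13$, the bounds are:

| | $-\delta$ |
|---|---|
| Earlier bound (2), $A'(1)$ unknown | $\ge0.0527$ |
| Lower bound (24) | $\ge0.0660$ |
| Exact value in the model | $0.0665$ |
| Upper bound (29) | $\le0.123$ |

These numbers illustrate the bounds and are not a prediction for the physical baryon, for two reasons.

First, the strength of (24) depends on how well $T$ is known, and (25) is sensitive to $\rho_D^3$. In the example, raising $\rho_D^3$ by $0.013\ \mathrm{GeV}^3$ at fixed other inputs makes $\alpha_-$ negative. This shift is well within the uncertainty quoted in [9]. A practical use will probably need the P-wave form factors in (9).

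Second, hard gluon corrections make the sums depend on a cutoff, and they are known to be sizable in zero-recoil sum rules [19]. They are omitted here, as they are in (2), together with the $1/m_Q^3$ terms.
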